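\documentclass[a4paper,11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZgeq}{\mathbb{Z}_{\geq 0}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ptop}{\mathcal{P}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\intcone}{int.cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Jansen--Klein Structure Theorem for the Integer Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Klein showed that a sum of integral points of a lattice simplex in $\RR^d$ can be rewritten so that, apart from the vertices, it uses at most $2^d$ different points, each at most $2^{2^{O(d)}}$ times. We give a self-contained proof of about one page. It applies the pigeonhole principle to a grid whose mesh widths are fixed in advance, and then takes a sum of minimum cost. It needs no induction, no case analysis and no geometry of numbers.

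The proof works for every lattice polytope and gives the explicit multiplicity bound $(d+1)^{2^{d+1}}$. In the structure theorem for general polytopes, it also lowers the number of different non-vertex points from $2^{2d}$ to $2^d$.
\end{abstract}

\section{Introduction}
Let $\Ptop \subset \RR^d$ be a polytope, where $d \geq 1$. A \emph{representation} of a point $b$ over $\Ptop$ is a vector $\lambda \in \ZZgeq^{\Ptop \cap \ZZ^d}$ with
\begin{align*}
b = \sum_{p \in \Ptop \cap \ZZ^d} \lambda_p p .
\end{align*}
Its \emph{length} is $\nor{\lambda}_1$ and its \emph{support} is $\supp(\lambda) = \{ p \mid \lambda_p > 0 \}$. The points that have a representation form the integer cone $\intcone(\Ptop \cap \ZZ^d)$. We write $\Ptop_I = \Conv(\Ptop \cap \ZZ^d)$ for the integer hull and $V_I$ for its vertex set. The \emph{vertex distance} $\Dist(b)$ is the least value of $\sum_{p \notin V_I} \lambda_p$ over all representations of $b$.

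The standard example is bin packing with $d$ item sizes. There the integral points of $\Ptop$ are the ways to fill one bin, $b$ lists the numbers of items, and a representation of length $\ell$ is a packing into $\ell$ bins. The first structural fact is that few different points suffice.

\begin{theorem}[Eisenbrand, Shmonin~\cite{ES06}] \label{thm-es}
Every $b \in \intcone(\Ptop \cap \ZZ^d)$ has a representation $\lambda$ with $|\supp(\lambda)| \leq 2^d$.
\end{theorem}

Goemans and Rothvo\ss~\cite{GR20} showed that nearly all summands can be taken from a small set that is computable in advance. They deduced that bin packing is solvable in polynomial time for fixed $d$. Jansen and Klein then showed that $V_I$ can serve as this set. Their main theorem concerns simplices.

\begin{theorem}[Jansen, Klein~{\cite[Theorem 3]{JK20}}] \label{thm-jk}
Let $S$ be a simplex with vertex set $B = \{B_0, \ldots, B_d\} \subset \ZZ^d$. Every $b \in \intcone(S \cap \ZZ^d)$ has a representation $\lambda$ over $S$ with $\lambda_s \leq 2^{2^{O(d)}}$ for all $s \notin B$ and $|\supp(\lambda) \setminus B| \leq 2^d$.
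\end{theorem}

\subsection{Our results}
We give a short proof of Theorem~\ref{thm-jk}. The same argument covers any finite set $B$, so we state it in this form.

\begin{theorem} \label{thm-main}
Let $B \subset \ZZ^d$ be finite and nonempty, and let $S = \Conv(B)$. If $b$ has a representation over $S$, then it has a representation $\lambda$ over $S$ of the same length such that
\begin{enumerate}
\item $\lambda_s < (d+1)^{2^{d+1}}$ for all $s \in (S \cap \ZZ^d) \setminus B$,
\item $|\supp(\lambda) \setminus B| \leq 2^d$.
\end{enumerate}
\end{theorem}

Taking $B = V_I$ gives $\Dist(b) \leq 2^d (d+1)^{2^{d+1}} = 2^{2^{d + O(\log\log d)}}$ for every polytope. The estimates in~\cite{JK20} give $2^{2^{2d + O(\log d)}}$, and the examples in~\cite[Theorem 4]{JK20} have vertex distance at least $2^{2^{d - O(1)}}$. The short proof therefore attains the correct leading term in the top exponent.

We also recover the structure theorem for general polytopes~\cite[Theorem 5]{JK20}, with $2^d$ in place of $2^{2d}$ in its last property.

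\begin{theorem} \label{thm-structure}
Let $\Ptop \subset \RR^d$ be a polytope. If $b$ has a representation over $\Ptop$, then it has a representation $\lambda$ over $\Ptop$ of the same length such that
\begin{enumerate}
\item $\lambda_p < (d+1)^{2^{d+1}}$ for all $p \in (\Ptop \cap \ZZ^d) \setminus V_I$,
\item $|\supp(\lambda) \cap V_I| \leq d \cdot 2^d$,
\item $|\supp(\lambda) \setminus V_I| \leq 2^d$.
\end{enumerate}
\end{theorem}

For simplices the proof of Theorem~\ref{thm-main} relies on no outside result. For general polytopes we use only Carath\'eodory's theorem and supporting hyperplanes.

\subsection{Related results}
The closest work is the original proof in~\cite{JK20}, and we know of no other proof of Theorem~\ref{thm-jk} in the literature. We keep its plan: many copies of a point $\gamma$ are traded for vertices and one further point, and the trade is found by applying the pigeonhole principle to the large barycentric coordinates of $\gamma$. We replace three parts of that proof.
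\begin{itemize}
\item There, the border between large and small coordinates is defined by a product of rounded reciprocals of the coordinates, which is then estimated by an induction on two quantities. We compare the $i$-th largest coordinate with the fixed number $(d+1)^{-2^i}$, so nothing remains to be estimated.
\item There, the multiples of $\gamma$ are tracked by their levels, jumps and distances to the next jump, and the pigeonhole collision is followed by a case analysis over three consecutive multiples. We subtract the two colliding vectors of fractional parts and add the difference to the coordinates of $\gamma$.
\item There, the trade alternates with Theorem~\ref{thm-es}. We obtain both properties from one representation of minimum cost. The midpoint exchange used in this step is that of Eisenbrand and Shmonin~\cite{ES06}.
\end{itemize}

The trade itself (Lemma~\ref{lem-trade} below) has an earlier history in the study of lattice polytopes with interior lattice points, beginning with Hensley~\cite{Hen83}. An approximation lemma of Lagarias and Ziegler~\cite[Lemma 2.1]{LZ91}, as stated in~\cite[Lemma 1]{Pik01}, implies Lemma~\ref{lem-trade} with the bound $14^{2^{d+2}}$, which is smaller than ours when $d \geq 196$. Quoting that lemma would only move the difficulty elsewhere, and we do not use it. Averkov~\cite{Ave12} finds such trades by Minkowski's theorem and a determinant computation. By induction he then shows that, if a lattice simplex has a unique interior lattice point, its sorted barycentric coordinates are at least $(d+1)^{-2^i}$. Our thresholds are these same numbers. His argument also contains the device of forcing the coefficients to have the right sum through an error smaller than $1$. What we contribute to Lemma~\ref{lem-trade} is thus the proof: using these numbers both as thresholds and as mesh widths makes one application of Dirichlet's box argument sufficient.

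On the algorithmic side, Koana and Kumabe~\cite{KK26} recently proved that bin packing is fixed parameter tractable in $d$ alone. Jansen, Ohnesorge and Schumacher~\cite{JOS26} improved the dependence on $d$ to $2^{2^{O(d)}}$ and treated general integer cones. These algorithms rest on convex hulls of residue classes rather than on the vertex distance.

\section{Proof of the main theorem}
Let $B$ and $S = \Conv(B)$ be as in Theorem~\ref{thm-main}. We write $\{y\} = y - \lfloor y \rfloor$ for the fractional part of a real number $y$, and we put
\begin{align*}
M_i = (d+1)^{2^i}, \qquad \text{so that} \qquad M_0 M_1 \cdots M_{k-1} = \frac{M_k}{d+1}.
\end{align*}
The idea is to approximate a multiple $q\gamma$ by a sum of $q$ points of $B$, so closely that $\gamma$ plus the error still lies in $S$. A large coordinate of $\gamma$ can absorb a small error of either sign. A small coordinate is rounded down to zero, so its error is never negative.

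\begin{lemma} \label{lem-trade}
For every $\gamma \in S \cap \ZZ^d$ there is an integer $q$ with $1 \leq q < M_{d+1}$ such that $(q+1)\gamma$ is the sum of one point $\delta \in S \cap \ZZ^d$ and $q$ points of $B$, repetitions allowed.
\end{lemma}

\begin{proof}
Write $\gamma = \sum_{i=0}^d x_i B_i$ with $B_i \in B$, $x_0 \geq \ldots \geq x_d \geq 0$ and $\sum_i x_i = 1$. (If $|B| > d+1$, use Carath\'eodory's theorem.) Let $k$ be the first index with $x_k < 1/M_k$, or $k = d+1$ if there is none, and let $N = M_0 \cdots M_{k-1} = M_k/(d+1)$. Since the $x_i$ are sorted,
\begin{align} \label{eq-split}
x_i \geq \frac{1}{M_i} \quad \text{for } i < k, \qquad\qquad N x_i < \frac{1}{d+1} \quad \text{for } i \geq k.
\end{align}

Cut the cube $[0,1)^k$ into $N$ half-open boxes with side lengths $1/M_0, \ldots, 1/M_{k-1}$. Among the $N+1$ integers $j = 0, \ldots, N$ there are two, say $j < j'$, whose points $(\{j x_i\})_{i<k}$ and $(\{j' x_i\})_{i<k}$ lie in the same box. Let $q = j' - j$, so that $1 \leq q \leq N < M_{d+1}$. For $0 \leq i \leq d$ define
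\begin{align*}
\Lambda_i = \lfloor j' x_i \rfloor - \lfloor j x_i \rfloor \in \ZZgeq, \qquad\qquad e_i = q x_i - \Lambda_i = \{ j' x_i \} - \{ j x_i \}.
\end{align*}
For $i < k$ the common box gives $|e_i| < 1/M_i$. For $i \geq k$ we have $\Lambda_i = 0$ by~\eqref{eq-split}, and so $0 \leq e_i \leq N x_i$. By~\eqref{eq-split} and $M_i \geq d+1$, every index $i$ therefore satisfies
\begin{align*}
x_i + e_i \geq 0 \qquad \text{and} \qquad |e_i| < \frac{1}{d+1}.
\end{align*}
Hence the integer $q - \sum_i \Lambda_i = \sum_i e_i$ has absolute value less than $1$, and so it is $0$. Thus $\sum_i \Lambda_i = q$, and the integral point
\begin{align*}
\delta = (q+1)\gamma - \sum_{i=0}^d \Lambda_i B_i = \sum_{i=0}^d (x_i + e_i) B_i
\end{align*}
is a convex combination of the $B_i$.
\end{proof}

\subsubsection*{Proof of the main Theorem \ref{thm-main}}
Fix a number $R > \max_{s \in S} \nor{s}_2^2$. Give each $s \in S \cap \ZZ^d$ the cost $w(s) = 0$ if $s \in B$, and $w(s) = R + \nor{s}_2^2 \in [R, 2R)$ otherwise. Among the finitely many representations of $b$ of the given length, let $\lambda$ minimize $\sum_s \lambda_s w(s)$. Both exchanges below preserve the sum and the length.

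\emph{Property 1.} Suppose that $\lambda_\gamma \geq M_{d+1}$ for some $\gamma \notin B$. By Lemma~\ref{lem-trade} we can replace $q+1 \geq 2$ copies of $\gamma$ by $\delta$ and $q$ points of $B$. The removed points cost at least $2R$ and the new ones cost less than $2R$, a contradiction.

\emph{Property 2.} Suppose that $|\supp(\lambda) \setminus B| > 2^d$. Then two different points $s, t$ of this set agree modulo $2$ in every coordinate, so $m = (s+t)/2$ lies in $S \cap \ZZ^d$. Replace one copy each of $s$ and $t$ by two copies of $m$. This again lowers the cost, because
\[
2 w(m) \leq 2R + 2\nor{m}_2^2 = w(s) + w(t) - \tfrac{1}{2} \nor{s-t}_2^2 .
\]
This contradiction proves Theorem~\ref{thm-main}, and with it Theorem~\ref{thm-jk}. \qed

\subsubsection*{Proof of the structure Theorem \ref{thm-structure}}
We may assume that the given length is positive. Among the representations of $b$ of this length, let $\mu$ minimize $\sum_p \mu_p \nor{p}_2^2$. The midpoint exchange above shows that $|\supp(\mu)| \leq 2^d$.

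Taking the points of $\supp(\mu)$ two at a time, cover them by at most $2^{d-1}$ lines. Each line meets $\Ptop_I$ in a segment, possibly a single point. An endpoint of such a segment is a boundary point of $\Ptop_I$ in $\RR^d$. It therefore lies in $\Ptop_I \cap H = \Conv(V_I \cap H)$ for a supporting hyperplane $H$, which may contain all of $\Ptop_I$. By Carath\'eodory's theorem in $H$, it is a convex combination of at most $d$ points of $V_I$. There are at most $2^d$ endpoints, so we obtain a set $B \subseteq V_I$ with
\begin{align*}
|B| \leq d \cdot 2^d \qquad \text{and} \qquad \supp(\mu) \subseteq \Conv(B) \subseteq \Ptop .
\end{align*}
Apply Theorem~\ref{thm-main} to $B$ and $\mu$, and extend the resulting $\lambda$ by zeros. Since $B \subseteq V_I$, properties 1 and 3 hold. A vertex of $\Ptop_I$ that lies in $\Conv(B)$ belongs to $B$, which gives property 2. \qed

\subsection{Algorithmic application}
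The algorithm of~\cite{JK20} uses the structure theorem only through its three bounds. Theorem~\ref{thm-structure} can therefore be substituted in its analysis without further change. Since the length is preserved, the theorem also applies directly to the knapsack polytope, with no extra coordinate for counting bins. Every bin packing instance with $d$ item sizes thus has an optimal packing in which all but at most $2^d (d+1)^{2^{d+1}}$ bins are filled according to vertices of the integer knapsack polytope, and the exceptional bins are of at most $2^d$ kinds.

\end{document}
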